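\documentclass[amsmath,amssymb,aps,prd,onecolumn,showpacs,showkeys,preprint]{revtex4}
\usepackage{hyperref}

\begin{document}
\title{Building a MOND window on board:\\ A local test of AQUAL in an arbitrary external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large on-board enhancements of gravity in the AQUAL theory have so far been tied to places where the external field is about $a_0$ or less. We show that such a place can be built. For any external field there is a body of bounded positive density with a spherical cavity in which the field vanishes exactly. We solve the nonlinear problem of a small mass $m$ in this cavity, with an error bound independent of the external field. The gravitational constant at distance $r$ is enhanced by the factor $r\sqrt{a_0/Gm}$, and we prove that no environment does better by more than a constant factor. The mass also feels a restoring force proportional to $m^{3/2}$, which Newtonian gravity cannot imitate. This gives a null test of AQUAL that does not require reaching a saddle point.
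\end{abstract}

\pacs{04.50.Kd, 04.80.Cc, 95.35.+d}
\keywords{MOND, external field effect, test of gravity, shell theorem}
\maketitle

MOND attributes the mass discrepancy of galaxies to a change of dynamics below the acceleration $a_0\approx1.2\times10^{-10}\,{\rm m/s^2}$ \cite{MOND}. In its AQUAL formulation \cite{AQUAL} the potential obeys
\begin{equation}\label{AE}
\nabla\cdot A(\nabla\phi)=4\pi G\rho\,,\qquad A(p)=\mu(|p|/a_0)\,p\,.
\end{equation}
We allow any interpolating function $\mu\in C^1[0,\infty)$ with
\begin{equation}\label{mu}
0\le x\mu'(x)\le\mu(x)\,,\qquad \mu(0)=0\,,\qquad \mu'(x)=1+O(x)\ \ (x\to0)\,,\qquad \mu(\infty)=1\,.
\end{equation}
This includes $x/(1+x^n)^{1/n}$ for all $n\ge1$, and $1-e^{-x}$. The approach to Newton's law may be arbitrarily fast.

The obstacle to a local test is the external field $g_e$, which suppresses the MOND behavior of an apparatus. The known remedy is to travel to a region where $g_e\lesssim a_0$, a MOND window, such as the neighborhood of a Solar system saddle point \cite{BM06}. Ref.~\cite{Ex} linearizes \eqref{AE} about a constant field there and obtains $G_{eff}=Ga_0/g_e$, provided that the field of the apparatus is weaker than $g_e$ and $g_e<a_0$. Ref.~\cite{BK} considers a Cavendish experiment beyond $7000$ AU, where the Galactic field limits the excess force to $30$--$60\%$. Ref.~\cite{Kumar} works in a strong field and finds a relative effect of order $(a_0/g_e)^n$. Ref.~\cite{TW} notes that, in quasilinear MOND, the self-gravity of a spacecraft can amplify the saddle point signal.

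Hollow bodies have been studied separately. Ref.~\cite{DMS} finds that a mass inside an isolated shell is pushed toward the center. It computes the force perturbatively for a mass much heavier than the shell, and numerically otherwise. Ref.~\cite{MS} finds that a heavy shell reduces the interior field caused by aspherical perturbations. Milgrom shows that finite masses can be stably suspended \cite{M98}, and uses conformal invariance to obtain the potential of a point source inside a grounded sphere in the pure deep-MOND theory \cite{M97}.

In this letter we remove the conditions that the external field be weak, constant, and stronger than the field of the apparatus. We first construct a MOND window in an arbitrary external field, Eq.~\eqref{null}. We then bound the enhancement possible in any environment, Eq.~\eqref{ceiling}. Finally we prove that the wall of our window acts as Milgrom's grounded sphere, whatever lies outside. This gives the field and the force, Eqs.~\eqref{field} and \eqref{force}, and shows that the window attains the order of the bound.

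We describe the outside world by a bounded density $\rho_{ext}$ in a smooth bounded domain $U$, as large as we please, and by smooth values of $\phi$ on $\partial U$. These data are held fixed, and the constants $C,c>0$ below never depend on them or on $U$. The potential is the unique minimizer in $H^1$ of $\int[W(\nabla\phi)/4\pi G+\rho\phi]$, where $\nabla W=A$ and $W(0)=0$. The cavity has radius $R$ and is centered at the origin. We write $r=|x|$ and $B_t=\{r<t\}$, and use units $G=a_0=R=1$ in the derivations.

We need four elementary facts. First, \eqref{mu} gives $\mu(1)\min(x,1)\le\mu(x)\le\min(x,1)$. A spherical system with enclosed mass $M(r)$ has the field $S(M(r)/r^2)$, where $S$ is the inverse of $x\mu(x)$, and
\begin{equation}\label{S}
\max(t,\sqrt t)\le S(t)\le C(t+\sqrt t)\,,\qquad S'(t)\le C(1+t^{-1/2})\,,\qquad S(t)=\sqrt t+O(t)\,.
\end{equation}

Second, the Jacobian $DA(p)$ is symmetric, with eigenvalues between $\mu(|p|)$ and $2\mu(|p|)$. On a quarter of the segment from $p$ to $p+z$ the modulus is at least $(|p|+|z|)/6$. Integrating along the segment therefore gives
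\begin{equation}\label{M}
A(p+z)-A(p)={\cal M}z\,,\qquad c\,\mu(|p|+|z|)\le{\cal M}\le2\mu(|p|+|z|)\,,
\end{equation}
with ${\cal M}$ symmetric. We write ${\cal E}(p,z)=z\cdot{\cal M}z$.

Third, there is a comparison principle. Suppose $\phi_1\le\phi_2$ on the boundary of a region, and the densities satisfy $\rho_1\ge\rho_2$ wherever $\phi_1>\phi_2$. Testing the difference of the two equations with $(\phi_1-\phi_2)_+$ shows that $\phi_1\le\phi_2$ throughout.

Fourth, let $\nabla\cdot({\cal M}\nabla u+f)=0$ in a ball of radius $2t$, with $c\le{\cal M}\le C$ and $f$ bounded. On the concentric ball of radius $t/2$,
\begin{equation}\label{GT}
\sup|u|\le C\,(u_{\rm rms}+t\sup|f|)\,,\qquad\text{and}\qquad \sup u\le C\,(\inf u+t\sup|f|)\ \text{ if }u\ge0\,,
\end{equation}
where $u_{\rm rms}$ is taken over the larger ball. Solutions are continuous, also when a bounded source is present (Theorems 8.17, 8.18 and 8.22 of \cite{GT}). Every vacuum solution of \eqref{AE} satisfies such an equation, with ${\cal M}=\mu(\max(|\nabla\phi|,1))$ and $|f|\le1$.

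Now we construct the window. In Newtonian gravity a homogeneous ball with an off-center cavity cancels a uniform field in the cavity. Superposition is not available in AQUAL, so we let a variational problem choose the body, as in the method of partial balayage \cite{GS}. Fix a density $\rho_w>0$ and a radius $R_1>R$. Let $\phi_e$ be the potential before the body is added, and put
\begin{equation}\label{Lambda}
\Lambda=C_0\Big(R_1+\frac{g_e+a_0}{G\rho_w}\Big)\,,
\end{equation}
where $C_0\ge8$ depends only on $\mu$ and is fixed below. We assume only that $B_{2\Lambda}\subset U$ is free of matter and that $|\nabla\phi_e|\le g_e$ there.

Let $v$ and $\bar v$ be the radial potentials, vanishing in the cavity, of the density $\rho_w$ placed in $1<r<R_1$ and in $1<r<\Lambda/2$ respectively. Then $0\le v\le\bar v$, and $v=\bar v$ in $B_{R_1}$. For real $V$ let $\phi_V$ minimize the strictly convex functional
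\begin{equation}\label{design}
\int_U\Big[\frac{W(\nabla\phi)}{4\pi}+\rho_{ext}\phi\Big]+\rho_w\int_{1<r<\Lambda/2}(\phi+V-\bar v)_+
\end{equation}
with the given boundary values. It solves \eqref{AE} with an added density $0\le\rho_V\le\rho_w$ in $1<r<\Lambda/2$. There $\rho_V=\rho_w$ where $\phi_V+V>\bar v$, and $\rho_V=0$ where $\phi_V+V<\bar v$.

By comparison, $\phi_V$ is nonincreasing in $V$ and $\phi_V+V$ is nondecreasing. Moreover $\phi_V$ lies between $\phi_e$ and the solution with the whole shell filled, and neither depends on $V$. Hence $\min_{r=\Lambda}(\phi_V+V)$ is continuous in $V$ and takes every real value. We choose $V$ so that it equals $v(\Lambda)$.

Let $P$ be the maximum of $\phi_e$ on $B_{2\Lambda}$. Since $\phi_V\le\phi_e$, we have $V+P\ge v(\Lambda)>0$, so $\phi_e-P\le\phi_V+V$ on $\partial U$. Wherever this inequality fails in the shell, $\phi_V+V<0$ and so $\rho_V=0$. By comparison it holds everywhere, and thus $\phi_V+V\ge-4\Lambda g_e$ in $B_{2\Lambda}$. We apply the Harnack inequality in \eqref{GT} to $\phi_V+V+4\Lambda g_e$, along a chain of balls in the vacuum region $\Lambda/2<r<2\Lambda$. With \eqref{S} this gives
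\begin{equation}
\max_{r=\Lambda}(\phi_V+V)\le C\,[v(\Lambda)+(g_e+1)\Lambda]\le C\,[\rho_wR_1^2+(g_e+1)\Lambda]\le C\rho_w\Lambda^2/C_0\,.
\end{equation}
On the other hand $\bar v(\Lambda)\ge c\rho_w\Lambda^2$. For $C_0$ large enough, therefore, $v\le\phi_V+V\le\bar v$ on $r=\Lambda$. Both inequalities extend to $B_\Lambda$ by comparison, because $\rho_V$ is zero where the first fails and equals the density of $\bar v$ where the second fails. Since $v=\bar v$ in $B_{R_1}$, we have proved that
\begin{equation}\label{null}
\phi_V=v-V\ \text{ in }B_{R_1}\,,\qquad\text{so that}\qquad\nabla\phi_V\equiv0\ \text{ in the cavity}\,.
\end{equation}
The body consists of a homogeneous wall $R<r<R_1$ and a compensating mass of density at most $\rho_w$ within $r<\Lambda/2$. The external field may have any strength and any gradients.

Next we ask how large an enhancement is possible at all, since $Ga_0/g_e$ diverges as $g_e\to0$. Let $\phi_0$ be the potential of any environment. Add a bounded density $\rho_{lab}\ge0$ of total mass $m$, and call the new potential $\phi=\phi_0+\psi$. Following the truncation method of \cite{BG}, we test the difference of the two equations with $\min(\max(\psi,t_1),t_2)$ minus its value on $\partial U$. This function is bounded in modulus by $t_2-t_1$, so
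\begin{equation}\label{trunc}
\int_{t_1<\psi<t_2}{\cal E}(\nabla\phi_0,\nabla\psi)\le4\pi m\,(t_2-t_1)\qquad\text{for all }t_1<t_2\,.
\end{equation}

We use \eqref{trunc} through the following implication. If $D$ is a fixed ball or spherical shell and $\psi_*$ is a median of $\psi$ on $D$, then
\begin{equation}\label{lemma}
\int_{D\cap\{t_1<\psi<t_2\}}\!\!|\nabla\psi|^2\le k(k+t_2-t_1)\ \text{ for all }t_1<t_2
\quad\Longrightarrow\quad
\|\psi-\psi_*\|_{L^2(D)}+\|\nabla\psi\|_{L^1(D)}\le C_Dk\,.
\end{equation}
Indeed, $\min((\psi-\psi_*)_\pm,t)$ vanishes on half of $D$. For $t\ge k$ the Sobolev--Poincar\'e inequality bounds the square of its $L^6$ norm by $Ckt$. The set $\{|\psi-\psi_*|\ge t\}$ thus has volume at most $C(k/t)^3$, which gives the $L^2$ bound. By the Cauchy--Schwarz inequality, the integral of $|\nabla\psi|$ is at most $Ck$ on $\{|\psi-\psi_*|\le k\}$, and at most $C2^{-j}k$ on $\{2^jk<|\psi-\psi_*|\le2^{j+1}k\}$. Summing over $j\ge0$ gives the $L^1$ bound.

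Take any ball of radius $\ell$ in $U$ and put $\lambda=S(m/\ell^2)$. By \eqref{M}, $|\nabla\psi|^2\le\lambda^2+C{\cal E}/\mu(\lambda)$, and $m/\mu(\lambda)=\lambda\ell^2$. After rescaling to the unit ball, \eqref{trunc} gives the hypothesis of \eqref{lemma} with $k=C\lambda\ell$. Hence the mean over the ball satisfies
\begin{equation}\label{ceiling}
\langle|\nabla\psi|\rangle\le C\Big(\frac{Gm}{\ell^2}+\frac{q}{\ell}\Big)\,,\qquad q\equiv\sqrt{Gma_0}\,,
\end{equation}
with $C$ depending only on $\mu$. Let $r_M=\sqrt{Gm/a_0}$. On a scale $\ell>r_M$, no environment, not even the exact saddle point, enhances the mean field of a mass by more than $C\ell/r_M$.

We now place a mass in the window, and we allow the compensation to be imperfect. By a \emph{cage} we mean a homogeneous wall $R<r<R_1$ of mass $M\ge a_0R^2/G$, with an empty cavity and arbitrary fixed matter outside. Let $\phi_0$ be its potential, and let $\omega$ be the oscillation (maximum minus minimum) of $\phi_0$ on $r=R_1$. The construction above achieves $\omega=0$.

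The source is a homogeneous ball of mass $m$ and radius $b\le r_M$. Its center $y$ satisfies $|y|\le(1-4\delta)R$ for a fixed $\delta\in(0,1/4]$. Define
\begin{equation}\label{eta}
\epsilon=\frac{r_M}{R}\,,\qquad\eta=\epsilon\sqrt{1+|\ln\epsilon|}+\frac{\omega}{q}\,.
\end{equation}
From here on, constants depend only on $\mu$, $R_1/R$ and $\delta$, and $\eta$ is assumed smaller than such a constant. In our units $m=\epsilon^2$ and $q=\epsilon$. We write $s=|x-y|$ and let $u(s)$ be the potential of the source in isolation.

We first show that the middle of the wall stays nearly equipotential. By comparison, $\chi_0=\phi_0-v$ satisfies $|\chi_0|\le\omega$ in $B_{R_1}$ after a constant is subtracted. Let $d=R_1-1$, $D=\{1+d/3<r<1+2d/3\}$ and $r_*=1+d/2$. In the wall $M(r)/r^2\ge c(r-1)$, so $v'\ge c_1>0$ for $1+d/4<r<R_1$. By \eqref{M}, both $\chi_0$ and $\phi-v$ solve uniformly elliptic linear equations there, with $f=0$. Testing the first of these with $\chi_0$ times a squared cutoff gives $\int_D|\nabla\chi_0|^2\le C\omega^2$.

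At a point of $D$ where $|\nabla\phi_0|+|\nabla\psi|\ge c_1/2$ we have $|\nabla\psi|^2\le C{\cal E}(\nabla\phi_0,\nabla\psi)$. At any other point $|\nabla\psi|<c_1/2<|\nabla\chi_0|$. So \eqref{trunc} gives the hypothesis of \eqref{lemma} with $k=C(m+\omega)$. It follows that $\phi-v=\psi+\chi_0$ is within $C(m+\omega)$ of a constant in $L^2(D)$. We subtract this constant from $\phi$ and apply \eqref{GT}:
\begin{equation}\label{mid}
|\phi-v|\le k_1\equiv C(m+\omega)\qquad\text{on }r=r_*\,.
\end{equation}
The outside world enters the rest of the argument only through \eqref{mid}.

Near the cavity the background field vanishes and the equation degenerates, so we carry \eqref{mid} inward with barriers. Comparison gives $\phi\le v+k_1$ in $B_{r_*}$, so $\phi\le k_1$ on $r=1$. For the lower bound let $\phi_-=\min_{r=1}\phi$. The function $u$ varies by at most $K\epsilon$ on $1-\delta\le r\le1$, for a constant $K$. Comparing $\phi$ with $u$ in the cavity gives $\phi\ge\phi_--K\epsilon$ on $r=1-\delta$.

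Let $v_*$ be the radial potential of the wall and a central mass $Nm$, with $v_*(r_*)=v(r_*)-k_1$. In the cavity $v_*'\ge\sqrt N\epsilon/r$, so a fixed $N$ makes $v_*(1)-v_*(1-\delta)>K\epsilon$. Then $\phi-v_*$ is nonnegative on $r=r_*$, and its minimum on $r=1-\delta$ exceeds its minimum on $r=1$. If the latter were negative, comparison in $1-\delta<r<r_*$ would be violated. Hence $\phi_-\ge v_*(1)$. By \eqref{S},
\begin{equation}
-v_*(1)=k_1+\int_1^{r_*}(v_*'-v')\,dr\le k_1+CNm\int_1^{r_*}\big[1+(r-1)^{-1/2}\big]dr\,.
\end{equation}
We conclude that
\begin{equation}\label{ground}
|\phi|\le C(\epsilon^2+\omega)\qquad\text{on }r=1\,.
\end{equation}
The potential in the cavity varies on the larger scale $\epsilon$. Thus the wall is grounded to relative accuracy $\eta$.

The deep-MOND potential of a point mass in a grounded sphere is \cite{M97}
\begin{equation}\label{Gamma}
\Gamma=\epsilon\,(\ln s+h)\,,\qquad h=-\tfrac12\ln\big(1-2x\cdot y+|x|^2|y|^2\big)\,.
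\end{equation}
It is the image of $\epsilon\ln r$ under a M\"obius map of the ball. So it vanishes on $r=1$ and obeys $\nabla\cdot A_0(\nabla\Gamma)=0$ for $s>0$, where $A_0(p)=|p|p$. The function $h$ is smooth on the closed ball, and $|\nabla\Gamma|=\epsilon(1-|y|^2)e^h/s$.

The true source has a Newtonian core, so we compare $\phi$ with $w=u+\epsilon h$ instead. Put
\begin{equation}
\tau=\big[A(\nabla w)-A(\nabla u)\big]-\big[A_0(\nabla\Gamma)-A_0(\epsilon\nabla\ln s)\big]\,.
\end{equation}
The second bracket is divergence free for $s>0$ and is $O(\epsilon^2/s)$, so it is divergence free as a distribution. Therefore
\begin{equation}\label{diff}
\nabla\cdot\big[A(\nabla\phi)-A(\nabla w)+\tau\big]=0\qquad\text{in }B_1\,.
\end{equation}

We need an upper bound on $\tau$ and a lower bound on $\nabla w$. For $s\le\epsilon$ the first bracket is $O(\epsilon)$, so $|\tau|\le C\epsilon^2/s$. For $s\ge\epsilon$, \eqref{S} gives $u'=\epsilon/s+O(\epsilon^2/s^2)$. Write each bracket as the integral of a Jacobian acting on $\epsilon\nabla h$. Since $DA-DA_0=O(|p|^2)$ and $DA_0$ is Lipschitz, $|\tau|\le C\epsilon^3/s^2$ in this range.

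Next, $u'\ge s/\epsilon$ for $s\le\epsilon$, because $b\le\epsilon$, and $u'\ge\epsilon/s$ for $s\ge\epsilon$. These bounds dominate $\epsilon|\nabla h|$ for $L\epsilon^2\le s\le1/L$, with $L$ a large constant. For $s\ge1/L$ we have $\nabla w=\nabla\Gamma+O(\epsilon^2)$. Thus
\begin{equation}\label{weights}
\mu(|\nabla w|)\ge c\min\Big(\frac s\epsilon,\frac\epsilon s\Big)\,,\qquad\frac{|\tau|^2}{\mu(|\nabla w|)}\le\frac{C\epsilon^5}{s^3}\qquad\text{for }s\ge L\epsilon^2\,.
\end{equation}

Let $\chi=\phi-w$ and, from now on, ${\cal E}={\cal E}(\nabla w,\nabla\chi)$. By \eqref{M} and Young's inequality,
\begin{equation}
|\tau||\nabla\chi|\le\tfrac14{\cal E}+C{\cal R}\,,\qquad{\cal R}=\min\Big\{\frac{|\tau|^2}{\mu(|\nabla w|)}\,,\ |\tau|^{3/2}+|\tau|^2\Big\}\,.
\end{equation}
The second alternative contributes $O(\epsilon^6)$ on $s<L\epsilon^2$, and \eqref{weights} applies elsewhere. Hence $\int_{B_1}{\cal R}\le C\epsilon^5(1+|\ln\epsilon|)\le C\epsilon^3\eta^2$.

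On $r=1$ the function $w$ equals $\Gamma=0$ up to a constant and $O(\epsilon^2)$. We absorb the constant in $u$. Then \eqref{ground} gives $|\chi|\le\beta\equiv C(\epsilon^2+\omega)\le C\epsilon\eta$ on $r=1$. Let $\chi_\beta=\min(\max(\chi,-\beta),\beta)$, and let $0\le\zeta\le1$ be a cutoff equal to $1$ on $B_{1-\delta}$ and to $0$ on $r=1$. The function $\chi-(1-\zeta^3)\chi_\beta$ vanishes on $r=1$. Its gradient is $\theta\nabla\chi+3\zeta^2\chi_\beta\nabla\zeta$, where $\zeta^3\le\theta\le1$. Testing \eqref{diff} with it gives
\begin{equation}\label{test}
\int\theta{\cal E}\le\int\theta|\tau||\nabla\chi|+C\beta\int_{1-\delta<r<1}\zeta^2\Big[\mu(|\nabla w|+|\nabla\chi|)\,|\nabla\chi|+|\tau|\Big]\,.
\end{equation}

In the last integral $|\nabla w|\le C\epsilon$ and $|\tau|\le C\epsilon^3$. Where $\zeta|\nabla\chi|\ge L'\beta$, with $L'$ a large constant, the term containing $\mu$ is at most $\zeta^3{\cal E}/4$. Elsewhere $\mu(x)\le x$ bounds it by $C(\epsilon\beta^2+\beta^3)$. Absorbing the terms with ${\cal E}$ on the left, we obtain
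\begin{equation}\label{energy}
\int_{B_{1-\delta}}{\cal E}\le C\big(\epsilon^3\eta^2+\epsilon\beta^2+\beta^3+\epsilon^3\beta\big)\le C\epsilon^3\eta^2\,.
\end{equation}

On the region ${\cal D}=\{r\le(1-\delta)R,\ s\ge\delta R\}$ we have ${\cal E}\ge c\epsilon|\nabla\chi|^2$ and $\nabla w-\nabla\Gamma=O(\epsilon^2)$. Restoring units, the field in the cavity satisfies
\begin{equation}\label{field}
\big\langle|\nabla\phi-\nabla\Gamma|^2\big\rangle_{\cal D}^{1/2}\le C\eta\,\frac qR\,,\qquad
\Gamma=q\ln\frac{R\,|x-y|}{\sqrt{R^4-2R^2x\cdot y+|x|^2|y|^2}}\,.
\end{equation}
For a centered source, test particles therefore measure, in this mean square sense,
\begin{equation}\label{Geff}
G_{eff}=\frac{r^2|\nabla\phi|}{m}=\frac{r}{r_M}\,G\,\big[1+O(\eta)\big]\,.
\end{equation}
Neither \eqref{Geff} nor its error depends on the external field, except through the imperfection $\omega$. For $\omega=0$ the enhancement grows without bound as $m\to0$, and it reaches the order allowed by \eqref{ceiling}.

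The force on the source, $F=-\int\rho_{lab}\nabla\phi$, follows from the stress tensor $T(p)=[A(p)\otimes p-W(p)\,{\bf 1}]/4\pi$. Let $\vartheta$ be a cutoff equal to $1$ for $s\le\delta$ and to $0$ for $s\ge2\delta$. The energy is stationary under $\phi(x)\to\phi(x+t\vartheta(x)e)$ for every constant vector $e$, which gives $F=\int T(\nabla\phi)\nabla\vartheta$.

The support of $\nabla\vartheta$ lies in ${\cal D}$, and $|DT(p)|\le C\mu(|p|)|p|$. Separating the cases $|\nabla\chi|\le|\nabla w|$ and $|\nabla\chi|>|\nabla w|$, we find on that support
\begin{equation}
|T(\nabla\phi)-T(\nabla w)|\le C\big(\epsilon^2|\nabla\chi|+{\cal E}\big)\,,\qquad|T(\nabla w)-T_0(\nabla\Gamma)|\le C\epsilon^4\,,
\end{equation}
where $T_0(p)=|p|\,(p\otimes p-|p|^2{\bf 1}/3)/4\pi$. By \eqref{energy} these differences contribute $O(\epsilon^3\eta)$ to $F$.

The tensor $T_0(\nabla\Gamma)$ is divergence free for $s>0$. Its contribution is therefore $-\oint T_0n$ over a small sphere about $y$ with outward normal $n$. There $\nabla\Gamma=\epsilon\,[n/s+j+O(s)]$, with $j=\nabla h(y)=y/(1-|y|^2)$, so
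\begin{equation}
T_0n=\frac{\epsilon^3}{4\pi}\Big[\frac{2n}{3s^3}+\frac{j+(j\cdot n)n}{s^2}+O(s^{-1})\Big]\,.
\end{equation}
The integral tends to $\frac43\epsilon^3j$. In physical units,
\begin{equation}\label{force}
\Big|F+\frac43\sqrt{Ga_0}\;m^{3/2}\,\frac{y}{R^2-|y|^2}\Big|\le C\eta\,\frac{mq}{R}\,.
\end{equation}
This gives the force of \cite{DMS} for a light body, at finite displacement and in any environment. Its leading term does not depend on $\mu$ or on the mass of the wall.

A formal calculation, which the proof does not use, provides a check. Take an isolated thin shell in the deep-MOND regime and put $Q=\sqrt{G(M+m)a_0}$. To first order in $y$, the potential is $q\ln s+p\cdot(x-y)$ inside and $Q\ln s+p'\cdot(x-y)/s^2$ outside, up to constants. Continuity and the jump of the flux at the shell give $p=q(Q-q)y/[(Q+q)R^2]$, and $F=-\frac43mp$. For $m\ll M$ this agrees with \eqref{force}. For $m\gg M$ it gives $F=-Mqy/3R^2$, the leading term of Eq.~(14) of \cite{DMS}.

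Eq.~\eqref{force} supplies a null test. In Newtonian gravity, any fixed matter outside the cavity produces a divergence free force inside it. The average of the radial force over a sphere $|y|={\rm const}$ is then exactly zero, and a uniform inertial force does not change it. In AQUAL the average is $-\frac43mq|y|/(R^2-|y|^2)$, up to the error in \eqref{force}. As an example, consider the following experiment.
\begin{enumerate}
\item A non-rotating probe carries a tungsten cage with $R=10$ cm, in an external field of $1.5\times10^{-7}\,{\rm m/s^2}$. This is the Solar field at $200$ AU. Near the Sun--Jupiter saddle point the field stays below this value out to about $7000$ km, while it stays below $a_0$ only out to about $6$ km along the axis. The Newtonian design indicates the size of the cage: a ball of radius $14$ cm with the cavity offset by $3g_e/4\pi G\rho_w\approx2.8$ cm, of mass about $140$ kg.
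\item The source is a tungsten bead of $10$ mg, so $b\approx0.5$ mm, $r_M\approx2.4$ mm and $\epsilon\approx0.024$. The compensation is trimmed until $\omega/R$ is well below $q/R\approx2.8\times10^{-12}\,{\rm m/s^2}$, which is $2\times10^{-5}$ of the external field.
\item Accelerations are resolved to better than $10^{-12}\,{\rm m/s^2}$, the level assumed in \cite{Ex}.
\end{enumerate}
To leading order, \eqref{Geff} then predicts $G_{eff}\approx21\,G$ at $5$ cm from the centered bead. Eq.~\eqref{force} predicts a restoring acceleration of $2.5\times10^{-12}\,{\rm m/s^2}$ when the bead is displaced by $5$ cm, and this acceleration scales as $\sqrt m$.

These figures are leading terms only, since we have not evaluated the constants $C$. We have not analyzed non-gravitational forces, and our results concern \eqref{AE}, not other formulations of MOND. The size of the cage grows with $g_e$ and reaches a kilometer in the Solar field at $1$ AU, so the method suits the outer Solar system and the wide surroundings of saddle points. A probe sent to either place can carry its own MOND window, and can test AQUAL however quickly $\mu$ approaches one.

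\end{document}
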